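\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\BB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Fr}{\mathit{Fr}}
\newcommand{\eop}{\hfill$\square$}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\setlength{\parindent}{7pt}
\setlength{\parskip}{3pt plus 6pt minus 1pt}

\centerline{\bf KOSZUL PROPERTY OF FROBENIUS SPLIT SUBSCHEMES}

\centerline{\bf OF FLAG VARIETIES}
\vskip 1cm

{\bf Introduction.} Let $G$ be a semisimple group over an algebraically closed
field $k$, and let $\LL$ be an ample line bundle on a flag variety $X=G/P$.
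To a closed subscheme $Y\subset X$, and more generally to a morphism
$f:Y\to X$ from a projective scheme, we attach the graded algebra
$$R(Y):=k\oplus\bigoplus_{n>0}H^0(Y,f^*\LL^n).$$
Put $A:=R(X)$.

Inamdar and Mehta [IM] and Bezrukavnikov [B] proved that for a Schubert variety
$Y$ the ring $R(Y)$ is a {\it Koszul algebra} and a Koszul $A$-module. The proofs
use a special Frobenius splitting of $X^n$, compatible both with $Y\times X^{n-1}$
and with the consecutive diagonals. This confines the method to few
subvarieties. For instance, the only subvarieties of $G/B$ compatible with the
standard splitting are the Richardson varieties ([Hg], [KLS]; see [BL] for their
equations). The general theorems of [ERT], [P], [Ha] apply to other $Y$, but they
require passing to a power of $\LL$ which grows with the dimension or the
regularity.

We show that in the full flag variety neither the diagonals, nor the choice of
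the splitting, nor compatibility with the ambient space is needed:

{\it If a closed subscheme $Y\subset G/B$ is Frobenius split as an abstract
scheme, then $R(Y)$ is Koszul for every ample line bundle $\LL$ on $G/B$.}

This is Theorem 2.3. It covers, for example, all ordinary abelian varieties and
all normal toric varieties lying in $G/B$, and the coordinate rings of the
subschemes compatible with an arbitrary splitting of $G/B$. If $Y$ is globally
$F$-regular, the embedding may be replaced by any morphism (2.4). Both theorems
come from one statement about sheaves on $G/P$, which also contains the theorem on
Schubert varieties (2.5). The displayed assertion is false for every flag variety
which is not a full one (2.6).

In characteristic zero we prove the analogous theorems for log Calabi--Yau and
log Fano varieties, and we find the exact bounds for every $G/P$ (Theorem 4.1).
In particular, {\it the coordinate rings of all unions of log canonical centres
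of log Calabi--Yau pairs on $X$ are Koszul if and only if
$\LL^2\otimes\omega_X$ is nef.} For $P\ne B$ in positive characteristic we prove
only that this condition is necessary.

The main tool is the theorem of Andersen and Haboush that the Frobenius direct
image of the Steinberg line bundle is trivial. We deduce from it that many other
Frobenius direct images have linear resolutions over $A$. The
Castelnuovo--Mumford regularity of such direct images was used by Keeler [K] for
global generation. Their regularity over a Koszul algebra was considered, for a
different purpose, by Nguyen and Vu [NV].

{\bf 1. Steinberg Splitting.} In sections 1--3 the field $k$ has characteristic
$p>0$. We write $\Fr$ for the absolute Frobenius morphism, and $q=p^e$. All
sheaves are coherent.

{\sf 1.1.} Following [MR], a scheme $Y$ is {\it Frobenius split} if the map
$\OO_Y\to\Fr_*\OO_Y$ has a left inverse $s$. A closed subscheme $Z$ with ideal
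sheaf $J_Z$ is {\it compatibly split} if $s$ can be chosen with
$s(\Fr_*J_Z)\subset J_Z$. Then $Z$ is Frobenius split and $J_Z$ is a direct
summand of $\Fr_*J_Z$. If moreover $Y$ is projective, all sections over $Z$ of an
ample line bundle on $Y$ extend to $Y$ ([BK], 1.2.8). A normal projective variety
$Y$ is {\it globally $F$-regular} if for each effective divisor $D$ the map
$\OO_Y\to\Fr^e_*\OO_Y(D)$ has a left inverse for all large $e$ (see [SS]).

{\sf 1.2.} We take $G$ simply connected and $P\neq G$. Put $\BB:=G/B$ and
$d:=\dim\BB$, and let $\pi:\BB\to X$ be the projection. It is smooth, and
$H^i(\BB,\pi^*\FF)=H^i(X,\FF)$ for every sheaf $\FF$ on $X$.

Let $\OO(\mu)$ be the line bundle on $\BB$ attached to a weight $\mu$, and let
$\rho$ be the sum of the fundamental weights. Define $\lambda$ by
$\pi^*\LL=\OO(\lambda)$. The following facts hold in any characteristic ([BK],
Chapter 3). The bundle $\OO(\mu)$ is nef iff it is globally generated, iff it has
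a nonzero section, iff $\mu$ is dominant. It is ample iff $\mu-\rho$ is dominant,
and $\omega_\BB=\OO(-2\rho)$. For dominant $\mu,\nu$ we have
$H^i(\OO(\mu))=0$ for $i>0$, and the map
$H^0(\OO(\mu))\otimes H^0(\OO(\nu))\to H^0(\OO(\mu+\nu))$ is onto.

{\sf Theorem.} ([A], [H]) {\it The vector bundle $\Fr^e_*\OO((q-1)\rho)$ on
$\BB$ is trivial.}\eop

{\sf 1.3.} Let $R$ be a graded algebra with $R_0=k$, and let $M$ be a graded
$R$-module. All gradings are non-negative. Denote by $t_i^R(M)$ the supremum of
the degrees occurring in $\Tor_i^R(M,k)$. The module $M$ is {\it Koszul} if
$t_i^R(M)\le i$ for all $i$, and the algebra $R$ is Koszul if $k$ is a Koszul
module (see [PP]). A Koszul algebra is quadratic. A direct summand of a Koszul
module is Koszul. For a sheaf $\FF$ on $X$ we consider the $A$-module
$$\Gamma(\FF):=\bigoplus_{n\ge0}H^0(X,\FF\otimes\LL^n).$$

{\sf 1.4. Definition.} {\it A sheaf $\FF$ on $X$ is Steinberg split if
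$\pi^*\FF$ is isomorphic to a direct summand of
$\Fr_*\big(\pi^*\FF\otimes\OO((p-1)\rho)\big)$.}

For structure sheaves this is essentially Ramanathan's splitting relative to a
divisor [R], the divisor having class $(p-1)\rho$.

{\sf Lemma.} {\it i) Let $X=\BB$. Let $f:Y\to\BB$ be a morphism from a Frobenius
split projective scheme, and let $Z\subset Y$ be compatibly split (possibly
empty). Then $f_*J_Z\otimes\OO(\rho)$ is Steinberg split.

ii) If $Y\subset X$ is a reduced union of Schubert varieties, then $\OO_Y$ is
Steinberg split.}

{\sf Proof:} i) The sheaf $\EE=f_*J_Z$ is a summand of
$f_*\Fr_*J_Z=\Fr_*\EE$. By the projection formula $\EE\otimes\OO(\rho)$ is a
summand of $\Fr_*(\EE\otimes\OO(p\rho))$.

ii) (cf. [R]) Put $\tilde Y=\pi^{-1}(Y)$. The standard splitting of $\BB$ is
compatible with $\tilde Y$. It is given by the section
$(\sigma_+\sigma_-)^{p-1}$ of $\omega_\BB^{1-p}$, where $\sigma_+$ and
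$\sigma_-$ are sections of $\OO(\rho)$ cutting out the union of the Schubert
divisors and of the opposite Schubert divisors ([B], section 3). So it is the
composition of multiplication by $\sigma_-^{p-1}$ with a map
$u:\Fr_*\OO((p-1)\rho)\to\OO$. Over the open set $\sigma_-\ne0$ the map $u$ sends
sections vanishing on $\tilde Y$ to $J_{\tilde Y}$. This set meets every
component of the reduced scheme $\tilde Y$, so the same is true everywhere. Thus
$u$ induces a map
$\Fr_*(\OO_{\tilde Y}\otimes\OO((p-1)\rho))\to\OO_{\tilde Y}$ which sends
$\sigma_-^{p-1}$ to $1$.\eop

{\sf 1.5.} For a sheaf $\FF$ on $X$ define a graded $A$-module
$$\Phi_q(\FF):=\bigoplus_{n\ge0}
H^0\Big(\BB,\ \Fr^e_*\big(\pi^*\FF\otimes\OO((q-1)\rho)\big)\otimes\pi^*\LL^n\Big).$$

{\sf Proposition.} {\it i) Let $\FF$ be a globally generated sheaf on $X$. There
is $q_0$ such that $\Phi_q(\FF\otimes\NN)$ is a Koszul $A$-module for all
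$q\ge q_0$ and all nef line bundles $\NN$ on $X$.

ii) The algebra $A$ is Koszul.}

The proof is postponed to section 3. Part ii) is the theorem of [IM], [B] for
$Y=X$; it comes out of the same induction as i).

{\sf 1.6. Corollary.} {\it Let $\FF$ be a Steinberg split sheaf and $\NN$ a nef
line bundle on $X$. Suppose that $\FF\otimes\NN^c$ is globally generated for some
$c\ge0$ (this is automatic if $\NN$ is ample). Then $\Gamma(\FF\otimes\NN)$ is a
Koszul $A$-module.}

{\sf Proof:} By iteration and the projection formula, $\pi^*\FF$ is a summand of
$\Fr^e_*(\pi^*\FF\otimes\OO((q-1)\rho))$ for every $e$. Hence
$\Gamma(\FF\otimes\NN)$ is a summand of $\Phi_q(\FF\otimes\NN^q)$. For large $q$
apply 1.5 to the sheaf $\FF\otimes\NN^c$ and the line bundle $\NN^{q-c}$.\eop

{\bf 2. Koszul Property.} We first pass from $A$-modules to algebras.
Statements 2.1 and 2.2 hold in any characteristic.

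{\sf 2.1.} The following change of rings lemma is a form of a result of
Positselski; compare [B], Lemma 2.5 and [PP], Chapter 2, section 5. We include a
proof because our homomorphisms need not be surjective.

{\sf Lemma.} {\it Let $A\to R$ be a homomorphism of commutative graded algebras
with $R_0=k$ and $t_i^A(R)\le i+1$ for all $i$. If an $R$-module $M$ is Koszul
over $A$, then it is Koszul over $R$.}

{\sf Proof:} Complete the natural map $R\otimes^{\mathbf L}_Ak\to k$ to a
triangle $C\to R\otimes^{\mathbf L}_Ak\to k$ of complexes of graded $R$-modules.
Then $H_j(C)=0$ for $j<0$, and $H_j(C)$ is a submodule of $\Tor_j^A(R,k)$ for
$j\ge0$. So $H_j(C)$ has a finite filtration whose quotients are sums of modules
$k(-a)$ with $a\le j+1$. Tensoring the triangle with $M$ gives exact sequences
$$\Tor_i^A(M,k)\to\Tor_i^R(M,k)\to H_{i-1}(M\otimes^{\mathbf L}_RC).$$
The first term lies in degrees $\le i$. The last one is filtered by subquotients
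of the modules $\Tor^R_{i-1-j}(M,H_j(C))$, $0\le j\le i-1$. By induction on $i$
these lie in degrees $\le(i-1-j)+(j+1)=i$.\eop

{\sf 2.2. Corollary.} {\it Let $f:Y\to X$ be a morphism from a projective scheme
such that $\Gamma(f_*\OO_Y\otimes\LL)$ is a Koszul $A$-module. Then $R(Y)$ is a
Koszul algebra, and every $R(Y)$-module which is Koszul over $A$ is Koszul over
$R(Y)$.}

{\sf Proof:} Since $A$ is Koszul, the exact sequence
$$0\to\Gamma(f_*\OO_Y\otimes\LL)(-1)\to R(Y)\to k\to0$$
gives $t_i^A(R(Y))\le i+1$. So Lemma 2.1 applies, in particular to $M=k$.\eop

{\sf 2.3.} Let $X=\BB$, and let $\LL=\OO(\lambda)$ be any ample line bundle.

{\sf Theorem.} {\it Let $Y\subset\BB$ be a nonempty closed subscheme which is
Frobenius split.

a) $R(Y)$ is a Koszul algebra.

b) For every ample line bundle $\NN$ on $\BB$ the module
$\bigoplus_{n\ge0}H^0(Y,\NN\otimes\LL^n)$ is Koszul over $A$ and over $R(Y)$.

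c) Let $Z\subset Y$ be nonempty and compatibly split. Then the Koszul algebra
$R(Z)$ is a quotient of $R(Y)$, and $t_i^{R(Y)}(R(Z))\le i+1$ for all $i$. If
$\lambda-2\rho$ is dominant, then $R(Z)$ is a Koszul module over $R(Y)$.}

For $Y=\BB$, part c) says that the projective coordinate ring of any compatibly
split subscheme of $\BB$ is Koszul.

{\sf Proof:} The sheaf $\OO_Y\otimes\OO(\rho)$ is Steinberg split by Lemma 1.4.
It is globally generated, being a quotient of $\OO(\rho)$. Since
$\NN\otimes\OO(-\rho)$ is nef, Corollary 1.6 shows that
$\Gamma(\OO_Y\otimes\NN)$ is Koszul over $A$. Taking $\NN=\LL$ and applying 2.2,
we get a) and the rest of b).

c) The scheme $Z$ is Frobenius split, so $R(Z)$ is Koszul by a). The map
$R(Y)\to R(Z)$ is onto by 1.1. Its kernel is
$I=\bigoplus_{n>0}H^0(J_Z\otimes\LL^n)$, where $J_Z\subset\OO_Y$. The sheaf
$J_Z\otimes\OO(\rho)$ is Steinberg split and $\LL^2\otimes\OO(-\rho)$ is ample.
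Hence $\Gamma(J_Z\otimes\LL^2)$ is Koszul over $A$, and so over $R(Y)$. The exact
sequence
$$0\to\Gamma(J_Z\otimes\LL^2)(-2)\to I\to I_1\to0$$
and a) give $t_i^{R(Y)}(I)\le i+2$, which is the required inequality. If
$\lambda-2\rho$ is dominant, then $\LL\otimes\OO(-\rho)$ is already ample, and
$I(1)=\Gamma(J_Z\otimes\LL)$ is Koszul.\eop

{\sf 2.4. Theorem.} {\it Let $X=\BB$, and let $f:Y\to\BB$ be any morphism from a
Frobenius split projective scheme. Then $R(Y)$ is Koszul in each of the following
cases:

i) $f_*\OO_Y\otimes\LL$ is globally generated;

ii) $\lambda-2\rho$ is dominant;

iii) $Y$ is globally $F$-regular.}

{\sf Proof:} We check the hypothesis of 2.2. In cases i) and ii) apply 1.6 to
$\FF=f_*\OO_Y\otimes\OO(\rho)$ and $\NN=\OO(\lambda-\rho)$.

In case iii) choose $c>0$ such that $\EE=f_*\OO_Y\otimes\LL^c$ is globally
generated. The bundle $f^*\LL^c$ has a nonzero section, so $\OO_Y$ is a summand of
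$\Fr^e_*f^*\LL^c$ for large $e$. Hence $f_*\OO_Y\otimes\LL$ is a summand of
$\Fr^e_*(\EE\otimes\LL^q)$. Thus $\Gamma(f_*\OO_Y\otimes\LL)$ is a summand of
$\Phi_q(\EE\otimes\OO(\mu))$ with the dominant weight $\mu=q\lambda-(q-1)\rho$,
and 1.5 applies.\eop

{\sf 2.5. Remark.} Let $X=G/P$ be arbitrary, and let $Y$ be a Schubert variety
or a union of such. By 1.4.ii) and 1.6, with $\NN=\OO$, the module
$\Gamma(\OO_Y)$ is Koszul. In particular it is generated by $H^0(\OO_Y)=k$, so it
is the projective coordinate ring of $Y$. By 2.1 it is a Koszul algebra. This is
Theorem 2.2 of [B] in positive characteristic.

{\sf 2.6. Remark.} The hypotheses above are needed. A smooth curve of bidegree
$(3,3)$ in $\BB=\PP^1\times\PP^1$ is not quadratic for $\lambda=\rho$, so the
splitting cannot be omitted in 2.3. An ordinary elliptic curve is Frobenius
split and is a double cover of $\PP^1$; for $\LL=\OO(1)$ its ring $R(Y)$ is not
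generated in degree one. So some condition is required in 2.4.

On any $X=G/P$ the union $D$ of the projected Richardson divisors is
anticanonical and compatibly split ([KLS], sections 4 and 5). Thus $R(D)=A/I$,
where $I\ne0$ and $I_n\cong H^0(\LL^n\otimes\omega_X)$. If $\LL\otimes\omega_X$
is not nef, then $I_1=0$ and $R(D)$ is not a Koszul module. So the bound $2\rho$
in 2.3.c) is exact. If $\LL^2\otimes\omega_X$ is not nef, then $I_1=I_2=0$ and
$R(D)$ is not quadratic. Unless $X$ is the full flag variety of a product of
simple factors of $G$, the bundle $\omega_X^{-1}$ has degree at least $3$ on some
Schubert line. Then 2.3.a) fails for the smallest ample bundle on $X$.

For $P\ne B$ we do not know whether the nefness of $\LL^2\otimes\omega_X$ implies
that all compatibly split subschemes of $X$ are Koszul. The corresponding
statement in characteristic zero is proved in section 4.

{\bf 3. Proof of Proposition 1.5.} Let $m\ge0$. Call a sheaf $\FF$ on $X$
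{\it $m$-acyclic} if $H^i(\FF\otimes\LL^n)=0$ for all $i>0$ and $n\ge m$. Every
sheaf is $m$-acyclic for some $m$, and $\OO_X$ is $0$-acyclic. Let $\CC_m$ be the
class of sheaves $\FF$ for which there is an exact sequence
\begin{equation}\label{pres}
0\to\FF'\to\OO_X^{\oplus r}\to\FF\to0
\end{equation}
with $\FF'$ an $m$-acyclic sheaf. Clearly $\CC_0\subset\CC_m$.

{\sf 3.1. Lemma.} {\it Let $\FF$ be $m$-acyclic.

i) $\FF\otimes\LL^n\in\CC_0$ for $n\ge m+d$.

ii) If $\mu-(m+d^2)\lambda$ is dominant, then
$H^i(\BB,\pi^*\FF\otimes\OO(\mu))=0$ for $i>0$.}

{\sf Proof:} i) Since $d\ge\dim X$, the sheaf $\EE=\FF\otimes\LL^n$ is
$0$-regular with respect to $\LL$. By Mumford's lemma ([L], 1.8.5) it is globally
generated, and the maps $H^0(\EE)\otimes A_j\to H^0(\EE\otimes\LL^j)$ are onto for
$j\ge0$. Both $\EE$ and $\OO_X$ are $0$-acyclic. The long exact sequence now shows
that the kernel of $H^0(\EE)\otimes\OO_X\to\EE$ is $0$-acyclic.

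ii) Put $\FF_0=\FF$. By i) we can construct successively exact sequences
$$0\to\FF_j\to(\LL^{-m-jd})^{\oplus r_j}\to\FF_{j-1}\to0,\qquad j=1,\dots,d,$$
in which $\FF_j$ is $(m+jd)$-acyclic. Pull them back to $\BB$ and tensor with
$\OO(\mu)$. The middle terms become sums of dominant line bundles, which have no
higher cohomology. So for $i>0$ the space $H^i(\pi^*\FF\otimes\OO(\mu))$ embeds in
$H^{i+d}(\pi^*\FF_d\otimes\OO(\mu))=0$.\eop

{\sf 3.2. Lemma.} {\it Let $\FF$ be globally generated. There is $m$ such that
$\FF\otimes\NN\in\CC_m$ for all nef line bundles $\NN$.}

{\sf Proof:} Choose a sequence (\ref{pres}) with an $m_0$-acyclic kernel $\FF'$,
and put $m=m_0+d^2$. By 3.1.ii) the sheaf $\FF'\otimes\NN$ is $m$-acyclic for
every nef $\NN$. The kernel $\NN'$ of $H^0(\NN)\otimes\OO_X\to\NN$ is
$0$-acyclic, by the vanishing and surjectivity statements of 1.2. The kernel of
the composite surjection
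$$H^0(\NN)\otimes\OO_X^{\oplus r}\to\NN^{\oplus r}\to\FF\otimes\NN$$
is an extension of $\FF'\otimes\NN$ by $(\NN')^{\oplus r}$. So it is
$m$-acyclic.\eop

In view of 3.2, the Proposition is a consequence of the next statement.

{\sf 3.3. Lemma.} {\it Suppose that $(q-1)\rho-(m+d^2)\lambda$ is dominant. Then
for all $i\ge 0$ we have $t_i^A(k)\le i$, and $t_i^A(\Phi_q(\FF))\le i$ for every
$\FF\in\CC_m$.}

{\sf Proof:} Write $\Phi=\Phi_q$ and $t_i=t_i^A$. The hypothesis implies
$q\ge m+d$. We use three properties of $\Phi$.

First, by Theorem 1.2 the module $\Phi(\OO_X)$ is a nonzero finite sum of copies
of $A$, generated in degree $0$.

Second, for any sheaf $\EE$ the projection formula gives an exact sequence
\begin{equation}\label{trunc}
0\to\Phi(\EE\otimes\LL^q)(-1)\to\Phi(\EE)\to\Phi(\EE)_0\to0,
\end{equation}
whose last term is a sum of copies of $k$.

Third, for $\FF\in\CC_m$ the sequence (\ref{pres}) gives an exact sequence
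\begin{equation}\label{syz}
0\to\Phi(\FF')\to\Phi(\OO_X)^{\oplus r}\to\Phi(\FF)\to0.
\end{equation}
Indeed, the functors $\pi^*$ and $\Fr^e_*$ are exact, and
$H^1(\pi^*\FF'\otimes\OO((q-1)\rho+qn\lambda))=0$ for $n\ge0$ by 3.1.ii).

We argue by induction on $i$. The case $i=0$ follows from (\ref{syz}). Let
$i>0$. By 3.1.i) the sheaves $\LL^q$ and $\FF'\otimes\LL^q$ belong to $\CC_m$. By
(\ref{trunc}) with $\EE=\OO_X$, the module $\Phi(\LL^q)(-1)$ is a nonzero sum of
copies of $A_{>0}$. Hence
$$t_i(k)=t_{i-1}(A_{>0})=t_{i-1}(\Phi(\LL^q))+1\le i.$$
Using (\ref{syz}), and then (\ref{trunc}) with $\EE=\FF'$, we get
$$t_i(\Phi(\FF))\le t_{i-1}(\Phi(\FF'))\le
\max\big\{t_{i-1}(\Phi(\FF'\otimes\LL^q))+1,\ t_{i-1}(k)\big\}\le i.$$
This completes the induction.\eop

{\bf 4. Characteristic Zero.} Now $k={\mathbb C}$, and $X=G/P$ is arbitrary. The
algebra $A$ is Koszul by [IM], [B]. For the terminology of pairs see [F]. A
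projective pair $(Y,\Delta)$, with $Y$ normal and $\Delta$ an effective
$\Q$-divisor, is {\it log Calabi--Yau} if it is log canonical and
$K_Y+\Delta\sim_\Q0$. A projective variety $Y$ is {\it log Fano} if there is a klt
pair $(Y,\Delta)$ with $-(K_Y+\Delta)$ ample.

{\sf 4.1.} Let $\HH$ be the smallest ample line bundle on $X$. Its weight is the
sum of the fundamental weights which are characters of $P$, so
$\OO(\rho)\otimes\pi^*\HH^{-1}$ is nef. Put $\MM:=\omega_X^{-1}\otimes\HH^{-1}$.
This bundle is ample, because $\omega_X^{-1}$ has degree at least $2$ on each
Schubert line. For $X=\BB$ we have $\HH=\MM=\OO(\rho)$.

{\sf Theorem.} {\it a) Let $X=\BB$, and let $Y\subset\BB$ be a closed subvariety
which underlies a log Calabi--Yau pair. Then $R(Y)$ is Koszul for every ample
$\LL$.

b) Let $Z$ run over the nonempty reduced unions of log canonical centres of log
Calabi--Yau pairs $(X,\Delta)$. The projective coordinate rings of all such $Z$
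are Koszul algebras if and only if $\LL^2\otimes\omega_X$ is nef. They are all
Koszul $A$-modules if and only if $\LL\otimes\omega_X$ is nef.

c) The algebra $R(Y)$ is Koszul for all morphisms $f:Y\to X$ from log Fano
varieties if and only if $\LL\otimes\MM^{-1}$ is nef.}

The proof, completed in 4.5, follows the plan of sections 1 and 2 with another
class of sheaves in place of the Steinberg split ones. The use of iterated
kernels of evaluation maps and of vanishing theorems along the diagonal goes back
to [EL] and [P].

{\sf 4.2.} By a {\it smooth pair} we mean a smooth projective variety $Y$ with a
$\Q$-divisor $\Delta$ which has simple normal crossing support and coefficients
in $[0,1]$. In linear equivalences we write line bundles additively and omit
evident pull-backs. We need Koll\'ar's vanishing theorem in the form due to Ambro
and Fujino.

{\sf Theorem.} ([F], Theorem 6.3) {\it Let $(Y,\Delta)$ be a smooth pair and
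$g:Y\to V$ a morphism to a projective variety. Let $N$ be a Cartier divisor with
$N\sim_\Q K_Y+\Delta+g^*H+S$, where $H$ is an ample $\Q$-divisor on $V$ and $S$ is
a semiample $\Q$-divisor on $Y$. Then $H^i(V,g_*\OO(N))=0$ for $i>0$.}

The cited statement has $S=0$. By Bertini's theorem $S$ can be absorbed in
$\Delta$.

{\sf 4.3. Definition.} {\it A sheaf $\FF$ on $X$ is adjoint if
$\FF\cong(\pi b)_*\OO(N)$ for a smooth pair $(Y,\Delta)$, a morphism $b:Y\to\BB$
and a Cartier divisor
$$N\sim_\Q K_Y+\Delta+b^*\OO(\rho)+S$$
with $S$ a semiample $\Q$-divisor. It is strictly adjoint if these data can be
chosen so that $S-\varepsilon(\pi b)^*\HH$ is semiample for some rational
$\varepsilon>0$.}

Tensoring with a nef line bundle preserves both properties. The product of an
adjoint sheaf with an ample line bundle is strictly adjoint.

{\sf Proposition.} {\it Let $\FF$ be adjoint.

i) $H^i(X,\FF)=0$ for $i>0$.

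ii) The kernel $\FF'$ of $H^0(\FF)\otimes\OO_X\to\FF$ is adjoint.

iii) If $\FF$ is strictly adjoint, it is globally generated.

iv) If $\FF$ is globally generated, $\Gamma(\FF)$ is a Koszul $A$-module.}

{\sf Proof:} i) Apply 4.2 to $\pi b$, using that
$\OO(\rho)\otimes\pi^*\HH^{-1}$ is globally generated.

ii) Fix a reduced word $(i_1,\dots,i_d)$ for the longest element of the Weyl
group, and let $P_i$ denote the minimal parabolic subgroups. Let $W$ be the
variety of tuples $(y,b_1,\dots,b_d)\in Y\times\BB^d$ such that $b_{j-1}$ and
$b_j$ have the same image in $G/P_{i_j}$ for all $j$, where $b_0:=b(y)$. This is a
tower of $\PP^1$-bundles over $Y$. Its fibres are Bott--Samelson resolutions of
$\BB$, so the map $(y,b_d):W\to Y\times\BB$ is birational. The divisors
$D_j=\{b_{j-1}=b_j\}$ have simple normal crossings relative to $Y$.

Put $\rho_j=b_j^*\OO(\rho)$. Then (cf. [MR])
$$K_W+\textstyle\sum D_j\sim K_Y+\rho_0-\rho_d.$$
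To see this, consider the $j$-th step of the tower, with relative canonical class
$K_j$. Both $K_j+D_j$ and $\rho_{j-1}-\rho_j$ have degree $-1$ on its fibres and
are trivial on the section $D_j$. So they are equivalent.

Let $\tilde W$ be the blow-up of $W$ along $\bigcap D_j\cong Y$. Let $E$ be the
exceptional divisor and $\tilde D_j$ the strict transforms (if $d=1$, then $E=D_1$
and $\tilde D_1=0$). The pull-back of $K_W+\sum D_j$ is
$K_{\tilde W}+\sum\tilde D_j+E$. Put $\tilde\Delta=\Delta+\sum\tilde D_j$. Then
$(\tilde W,\tilde\Delta)$ is a smooth pair, and
\begin{equation}\label{adj}
N-E\sim_\Q K_{\tilde W}+\tilde\Delta+\rho_d+S.
\end{equation}

The map $h=(y,\pi b_d):\tilde W\to Y\times X$ satisfies $h_*\OO=\OO$, and it takes
$E$ onto the graph of $\pi b$. So $h_*\OO(-E)$ is the ideal sheaf of this graph.
Let $g=(\pi b_0,\pi b_d):\tilde W\to X\times X$, and let $\delta$ be the diagonal
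embedding of $X$. By left exactness of the direct image, $\KK:=g_*\OO(N-E)$ is the
kernel of the surjection $\FF\boxtimes\OO_X\to\delta_*\FF$. Projecting to the
second factor, we get $\FF'=(\pi b_d)_*\OO(N-E)$. This sheaf is adjoint by
(\ref{adj}).

iii) In the strict case $\rho_d+S$ is the sum of a semiample divisor and the
pull-back under $g$ of the ample class $(\varepsilon\HH,\HH)$. By (\ref{adj}) and
4.2 we have $H^1(X\times X,\KK\otimes(\OO\boxtimes\LL^n))=0$ for $n\ge0$. Thus all
the maps $H^0(\FF)\otimes A_n\to H^0(\FF\otimes\LL^n)$ are onto. Since
$\FF\otimes\LL^n$ is globally generated for large $n$, so is $\FF$.

iv) The sheaves $\FF'\otimes\LL^n$, $n\ge0$, are adjoint. So by i) the sequence
$$0\to\Gamma(\FF')\to H^0(\FF)\otimes A\to\Gamma(\FF)\to0$$
is exact. As $H^0(\FF')=0$, its first term is $\Gamma(\FF'\otimes\LL)(-1)$. The
sheaf $\FF'\otimes\LL$ is again adjoint and, by iii), globally generated.
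Repeating the step, we obtain a linear resolution of $\Gamma(\FF)$.\eop

{\sf 4.4. Lemma.} {\it Let $(Y,\Delta)$ be a projective log canonical pair with
$-(K_Y+\Delta)$ semiample. Let $Z$ be a reduced union of its log canonical centres
(possibly empty), and let $f:Y\to X$ be a morphism. Then $f_*J_Z\otimes\MM$ is
adjoint. It is strictly adjoint if $-(K_Y+\Delta)$ is ample.}

{\sf Proof:} Take a log resolution $r:Y'\to Y$ and write
$K_{Y'}+\Delta'=r^*(K_Y+\Delta)$. We may assume that $Z=r(T)$, where $T$ is a sum
of distinct components of $\Delta'$ with coefficient $1$. Let $C$ be the sum of
$\lceil-a\rceil F$ over the components $F$ of $\Delta'$ with coefficient $a<0$. It
is effective and exceptional, and has no common component with $T$. Therefore
$r_*\OO(C-T)=J_Z$. The divisor $\Delta''=\Delta'+C-T$ has coefficients in $[0,1]$.

The variety $\tilde Y=Y'\times_X\BB$ is a bundle over $Y'$ with fibre $P/B$. So
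$(\tilde Y,\Delta'')$ is a smooth pair, and
$K_{\tilde Y}\sim K_{Y'}-K_X-2\,\OO(\rho)$. Put $N=C-T+\MM$ on $\tilde Y$. The
direct image of $\OO(N)$ on $X$ is $f_*J_Z\otimes\MM$, and
$$N-\big(K_{\tilde Y}+\Delta''+\OO(\rho)\big)\sim_\Q
\big(\OO(\rho)-\HH\big)-(K_Y+\Delta).$$
The right side is semiample. If $-(K_Y+\Delta)$ is ample, it remains semiample
after subtracting a small multiple of $\HH$.\eop

{\sf 4.5. Proof of Theorem 4.1.} a) By 4.4 the sheaf $\OO_Y\otimes\OO(\rho)$ is
adjoint, and hence so is $\OO_Y\otimes\LL$. The latter is globally generated.
Apply 4.3.iv) and 2.2.

b) Let $I=\bigoplus_{n>0}H^0(J_Z\otimes\LL^n)$ be the ideal of $Z$. If
$\LL^j\otimes\omega_X$ is nef, then $\LL^j\otimes\MM^{-1}$ is ample. So
$J_Z\otimes\LL^j$ is strictly adjoint by 4.4, and $\Gamma(J_Z\otimes\LL^j)$ is
Koszul by 4.3. For $j=1$ this says that $A/I$ is a Koszul module. For $j=2$ it
gives $t_i^A(A/I)\le i+1$, as in the proof of 2.3.c), and then $A/I$ is a Koszul
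algebra by 2.1. For the converse statements let $Z=\Delta$ be a smooth
anticanonical divisor, and repeat the argument of 2.6.

c) If $\LL\otimes\MM^{-1}$ is nef, then $f_*\OO_Y\otimes\LL$ is strictly adjoint
by 4.4, and we conclude by 4.3 and 2.2. Conversely, let $f:Y\to X$ be the double
cover branched along a smooth member of $|\MM^2|$. Then $\omega_Y^{-1}=f^*\HH$, so
$Y$ is a Fano manifold, and $R(Y)_n=A_n\oplus H^0(\LL^n\otimes\MM^{-1})$. If
$\LL\otimes\MM^{-1}$ is not nef, then $R(Y)_1=A_1$ while $R(Y)\ne A$. So $R(Y)$ is
not generated in degree one.\eop

\bigskip
\centerline{\bf References.}

[A] H.H.Andersen {\it The Frobenius morphism on the cohomology of homogeneous
vector bundles on $G/B$}, Ann. Math. {\bf 112} (1980), 113--121.

[B] R.Bezrukavnikov {\it Koszul property and Frobenius splitting of Schubert
varieties}, arXiv:alg-geom/9502021.

[BK] M.Brion, S.Kumar {\it Frobenius Splitting Methods in Geometry and
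Representation Theory}, Progr. Math. {\bf 231}, Birkh\"auser, 2005.

[BL] M.Brion, V.Lakshmibai {\it A geometric approach to standard monomial
theory}, Represent. Theory {\bf 7} (2003), 651--680.

[EL] L.Ein, R.Lazarsfeld {\it Syzygies and Koszul cohomology of smooth projective
varieties of arbitrary dimension}, Invent. Math. {\bf 111} (1993), 51--67.

[ERT] D.Eisenbud, A.Reeves, B.Totaro {\it Initial ideals, Veronese subrings, and
rates of algebras}, Adv. Math. {\bf 109} (1994), 168--187.

[F] O.Fujino {\it Fundamental theorems for the log minimal model program}, Publ.
RIMS {\bf 47} (2011), 727--789.

[H] W.J.Haboush {\it A short proof of the Kempf vanishing theorem}, Invent. Math.
{\bf 56} (1980), 109--112.

[Ha] K.Hanumanthu {\it Some Koszul rings from geometry}, arXiv:0905.3786.

[Hg] C.Hague {\it On the $B$-canonical splittings of flag varieties},
arXiv:0908.4354.

[IM] S.P.Inamdar, V.B.Mehta {\it Frobenius splitting of Schubert varieties and
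linear syzygies}, Amer. J. Math. {\bf 116} (1994), 1569--1586.

[K] D.Keeler {\it Fujita's conjecture and Frobenius amplitude}, Amer. J. Math.
{\bf 130} (2008), 1327--1336.

[KLS] A.Knutson, T.Lam, D.Speyer {\it Projections of Richardson varieties},
J. Reine Angew. Math. {\bf 687} (2014), 133--157.

[L] R.Lazarsfeld {\it Positivity in Algebraic Geometry I}, Springer, 2004.

[MR] V.B.Mehta, A.Ramanathan {\it Frobenius splitting and cohomology vanishing
for Schubert varieties}, Ann. Math. {\bf 122} (1985), 27--40.

[NV] H.D.Nguyen, T.Vu {\it Regularity over homomorphisms and a Frobenius
characterization of Koszul algebras}, arXiv:1303.5160.

[P] G.Pareschi {\it Koszul algebras associated to adjunction bundles}, J. Algebra
{\bf 157} (1993), 161--169.

[PP] A.Polishchuk, L.Positselski {\it Quadratic Algebras}, Univ. Lecture Ser.
{\bf 37}, AMS, 2005.

[R] A.Ramanathan {\it Equations defining Schubert varieties and Frobenius
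splitting of diagonals}, Publ. Math. IHES {\bf 65} (1987), 61--90.

[SS] K.Schwede, K.Smith {\it Globally $F$-regular and log Fano varieties}, Adv.
Math. {\bf 224} (2010), 863--894.

\end{document}
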